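\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\eg}{eg}

\begin{document}

\title{The double banana and 3-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every $(3,6)$-tight graph which is not generically rigid in $\bR^3$ has the double banana as a minor. Thus Maxwell's count characterises minimal 3-rigidity in a minor-closed class exactly when the class omits this one graph. Moreover we determine the minimally 3-rigid graphs on the torus and the Klein bottle, with no restriction on their faces, and those obtained from a planar graph by adding two edges. In particular we prove a conjecture of Dewar, Grasegger, Kastis, Nixon and Servatius.
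\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph with at least 3 vertices whose generic bar-joint frameworks in $\bR^3$ are minimally rigid. Then $G$ satisfies Maxwell's condition \cite{max} of $(3,6)$-tightness. The converse is true for planar graphs (Gluck \cite{glu}), for graphs with no $K_5$ minor (Nevo \cite{nev}) and for graphs embeddable in the projective plane (Kastis and Power \cite{kas-pow}). It is false for the \emph{double banana} of Figure \ref{f:banana}, which is formed by gluing two copies of $K_5$ along an edge and deleting that edge. The three positive results all concern minor-closed classes, and so one may ask for which minor-closed classes Maxwell's condition is sufficient. We answer this question by showing that the double banana is the only excluded minor.

A graph is \emph{3-rigid} if it is infinitesimally rigid in $\bR^3$ for generic placements of its vertices, and \emph{minimally 3-rigid} if this property is lost on deleting any edge. It is \emph{$(3,6)$-sparse} if $|E'|\leq 3|V'|-6$ for each subgraph $(V',E')$ with $|V'|\geq 3$, and \emph{$(3,6)$-tight} if in addition $|V|\geq 3$ and $|E|=3|V|-6$.

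\begin{thm}\label{t:A}
Let $G$ be a simple graph, with at least 3 vertices, which does not have the double banana as a minor. Then $G$ is minimally $3$-rigid if and only if it is $(3,6)$-tight.
\end{thm}

\begin{cor}\label{c:classes}
In a minor-closed class of graphs, every $(3,6)$-tight graph is minimally $3$-rigid if and only if the double banana does not belong to the class.
\end{cor}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (u) at (0,1.6); \coordinate (v) at (0,-1.6);
\foreach \s in {-1,1}{
\coordinate (a) at (\s*0.8,0.15); \coordinate (b) at (\s*1.7,-0.3); \coordinate (c) at (\s*2.9,0.15);
\draw (a)--(b)--(c)--cycle;
\foreach \x in {a,b,c}{\draw (u)--(\x)--(v); \fill (\x) circle (2pt);}}
\fill (u) circle (2pt) node[above] {$u$};
\fill (v) circle (2pt) node[below] {$v$};
\end{tikzpicture}
\caption{The double banana is $(3,6)$-tight and flexes about the axis $uv$.}
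\label{f:banana}
\end{figure}

The double banana has a $K_5$ minor and does not embed in the projective plane, so Theorem \ref{t:A} contains the three characterisations above. It does embed in the torus and in the Klein bottle. Our second theorem shows that on these surfaces the visible reason for its flexibility is the only further obstruction. Define a \emph{hinged pair} in $G$ to be a pair of $(3,6)$-tight subgraphs which have exactly two common vertices, these being nonadjacent in $G$.

\begin{thm}\label{t:B}
Let $G$ be a simple graph, with at least 3 vertices, which embeds in the torus or the Klein bottle, or which becomes planar on deleting at most two edges. Then $G$ is minimally $3$-rigid if and only if it is $(3,6)$-tight and contains no hinged pair.
\end{thm}

Both theorems come from an analysis of the flexible circuits of the rigidity matroid. In Section \ref{s:contraction} we use edge contractions to show that any two vertices of a circuit are the poles of a banana minor, and we show that any four vertices at mutually fixed distances are the roots of a $K_4$ minor. In Section \ref{s:irreducibles} the second fact is used to define a reduction move, which contracts one rigid cluster of a flexible circuit and yields a smaller circuit. The key step is Proposition \ref{p:key}, which describes the circuits whose reductions are all of the two simplest types. The theorems follow in Section \ref{s:main}.

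Beyond the projective plane, Fogelsanger \cite{fog} showed that triangulated closed surfaces are 3-rigid, and Cruickshank, Kitson and Power \cite{cru-kit-pow} showed that $(3,6)$-tightness characterises minimal 3-rigidity for a triangulated torus with one hole. They also noted that this fails with two holes. Dewar, Grasegger, Kastis, Nixon and Servatius \cite{dew} treated planar graphs with one added edge and conjectured the form of the flexible circuits when two edges are added. We prove their conjecture in Corollary \ref{c:surfaces}. In general a flexible circuit need not resemble the double banana. It may be 4-connected, for example (Tay \cite{tay}), and implied edges may be present in a graph with no rigid subgraph on 5 or more vertices \cite{che-sit-str}.

Clinch, Jackson and Tanigawa \cite{cjt1}, \cite{cjt2} obtained a rank formula for the maximal abstract 3-rigidity matroid, and a recent preprint \cite{graver} proves Graver's conjecture that this is the generic rigidity matroid. A deterministic polynomial time algorithm, of an algebraic kind, has followed \cite{alg}. The rank formula is a minimum over covers of a graph by vertex sets, and leaves open the question of when Maxwell's count alone suffices. Our proofs depend on it, and so on \cite{graver}, at one point, namely Lemma \ref{l:leaf}. The plan of contracting until an irreducible graph is reached follows \cite{nev}, \cite{cru-kit-pow} and \cite{kas-pow}, although no embedding is used in our reduction.

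\section{Rigidity circuits}\label{s:circuits}

Graphs are finite and simple, and we often identify a graph with its edge set. Write $K(X)$ for the set of all pairs from a set $X$, and let $f(G)=3|V(G)|-|E(G)|$ be the \emph{freedom number} of $G$. From now on rigid means 3-rigid.

Fix a generic placement $p$ of the vertices in $\bR^3$ and let $r(G)$ be the rank of the rigidity matrix of $(G,p)$. A \emph{stress} is a linear dependence among the rows of this matrix. A graph is \emph{independent} if it has no nonzero stress, and a \emph{circuit} is a minimal dependent graph. The \emph{closure} $\cl(G)$ is the set of pairs $e$ with $r(G+e)=r(G)$. Equivalently, it is the set of pairs whose distance is stationary under all infinitesimal flexes of $(G,p)$. A graph with vertex set $V$, $|V|\geq 3$, is rigid if and only if $\cl(G)=K(V)$, that is, if and only if $r(G)=3|V|-6$. Otherwise it is \emph{flexible}.

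We use the following standard facts \cite{gra-ser-ser}, \cite{whi2}. Independent graphs are $(3,6)$-sparse, planar graphs are independent \cite{glu}, and rigid graphs with at least 4 vertices are 3-connected. Independence and rigidity are each preserved by the following moves.
\begin{enumerate}[(i)]
\item A \emph{0-extension} adds a new vertex of degree 3.
\item A \emph{1-extension} deletes an edge $ab$ and adds a new vertex joined to $a$, $b$ and two other vertices.
\item A \emph{vertex splitting move} \cite{whi} replaces a vertex $w$ by two adjacent vertices, joins two chosen neighbours of $w$ to both of them, and joins each other neighbour of $w$ to one of them.
\end{enumerate}

If $C$ is a circuit and $e\in C$ then $C-e$ is independent and has the same closure as $C$. It follows that $f(C)\geq 5$, with equality if and only if $C$ is rigid. Thus the flexible circuits are precisely the $(3,6)$-sparse circuits.

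Suppose that two graphs $C_1, C_2$ have in common exactly one edge $e$ and its two vertices. Their \emph{2-sum} is $C_1\oplus_e C_2=(C_1\cup C_2)-e$, and
\begin{equation}\label{e:freedom}
f(C_1\oplus_e C_2)=f(C_1)+f(C_2)-4.
\end{equation}
The next lemma is well known (see \cite{tay}, \cite{ggjn}) and we include its short proof.

\begin{lemma}\label{l:basic}
(i) A circuit has at least 5 vertices and is 2-connected and 4-edge-connected.

(ii) A 2-sum of two circuits is a circuit.

(iii) If $\{u,v\}$ is a vertex cut of a circuit $C$ then $uv\notin C$ and $C=C_1\oplus_{uv}C_2$ for some circuits $C_1, C_2$.
\end{lemma}

\begin{proof}
Graphs with at most 4 vertices are planar and so independent. Summing the equilibrium equations of a stress over one side of an edge cut gives a linear dependence among the edge vectors of the cut. A cut with at most 3 edges is a forest, so these vectors are independent and the stress vanishes on the cut. Thus circuits are 4-edge-connected.

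Let $\omega$ be a stress of an edge-disjoint union $G_1\cup G_2$, where $V(G_1)\cap V(G_2)\subseteq\{u,v\}$. The combination of the rows of $G_1$ with coefficients $\omega$ is supported on $\{u,v\}$ and is orthogonal to the rigid motions. It is therefore a multiple of the row for $uv$, and it is zero if there is only one common vertex. This shows that circuits are 2-connected, and that $\omega$ is the sum of a stress of $G_1+uv$ and a stress of $G_2+uv$.

It follows that the stresses of a 2-sum of circuits form a line spanned by a nowhere zero stress, which gives (ii). For (iii) write $C=G_1\cup G_2$, where each $G_i$ has a vertex outside $V(G_1)\cap V(G_2)=\{u,v\}$. If $uv\in C$ then both graphs $G_i+uv$ are proper subgraphs of $C$ and carry no nonzero stress, a contradiction. So $uv\notin C$. Each $G_i$ is independent and $G_i+uv$ carries a nowhere zero stress, so $G_i+uv$ is a circuit.
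\end{proof}

\begin{definition}
A circuit has \emph{type 1} if it is rigid, and \emph{type 2} if it is a 2-sum of two rigid circuits. A \emph{triple sum} is a graph $C_1\oplus_e(C_2\oplus_{e'}C_3)$ where $C_1, C_2, C_3$ are circuits.
\end{definition}

By Lemma \ref{l:basic} and \eqref{e:freedom}, a circuit of type 2 has freedom number 6 and a triple sum is a circuit with freedom number at least 7. The double banana is the type 2 circuit $K_5\oplus K_5$.

\section{Contraction moves and rooted minors}\label{s:contraction}

\subsection{Bananas}
Let $u,v$ be distinct vertices of a graph. A \emph{banana with poles $u,v$} consists of five disjoint connected vertex sets $U, U', X_1, X_2, X_3$, with $u\in U$ and $v\in U'$, such that each $X_i$ is joined by an edge to each of the other four sets. The edge $uv$, if present, plays no part in it.

The following lemma is a rooted form of Nevo's theorem \cite{nev}. The proof adapts his argument, which in turn uses an idea of Mader \cite{mad}.

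\begin{lemma}\label{l:banana}
Any two distinct vertices $u,v$ of a circuit $C$ are the poles of a banana in $C$.
\end{lemma}

\begin{proof}
We use induction on $|V(C)|$. Suppose first that some edge $e=xy$, other than $uv$, lies in at most two triangles. Let $C/e$ be the simple graph obtained by contracting $e$ to a vertex $w$. Choose two neighbours of $w$ which include all the common neighbours of $x$ and $y$. A vertex splitting move at $w$, for this choice, produces a graph containing $C$. Thus $C/e$ is dependent and contains a circuit $C'$.

By Lemma \ref{l:basic}, $C$ is 2-connected and $\{x,y\}$ is not a cut, so $C/e$ is 2-connected. The images of $u$ and $v$ are distinct. By Menger's theorem there are two disjoint paths, possibly trivial, from these images to vertices $u',v'$ of $C'$, which meet $C'$ only in $u'$ and $v'$. By induction $C'$ has a banana with poles $u',v'$. Adding the paths to the sets containing the poles, and replacing $w$ by $x$ and $y$, gives the required banana.

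Suppose now that each edge other than $uv$ lies in at least three triangles. All degrees are at least 4 and
\[
\sum_{x\in V(C)}(6-\deg x)=2f(C)\geq 10,
\]
so there is a vertex $x\notin\{u,v\}$ of degree 4 or 5. Its neighbours induce a graph of minimum degree at least 3. If $\deg x=4$ then $C$ contains $K_5$, so $C=K_5$ and the conclusion holds.

If $\deg x=5$ then $x$ and its neighbours induce $K_6$ with at most two disjoint edges removed. Any 13 edges on 6 vertices are dependent, so $C=K_6-\{ab,cd\}$ for disjoint pairs $ab, cd$. But then $ac$ and $bd$ each lie in only two triangles, and one of them is not $uv$. So this case does not occur.
\end{proof}

\begin{cor}\label{c:twosum}
Every circuit has a $K_5$ minor, and every 2-sum of two circuits has the double banana as a minor.
\end{cor}

\begin{proof}
For the first assertion take $uv$ to be an edge. For $C_1\oplus_{uv}C_2$ take a banana with poles $u,v$ in each summand, and merge the two sets containing $u$ and the two sets containing $v$.
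\end{proof}

\subsection{Tetrahedra}
Let $T$ be a set of 4 vertices of a graph. A \emph{$K_4$ minor rooted at $T$} consists of four disjoint connected vertex sets, called branch sets, which are pairwise joined by edges and each of which contains one vertex of $T$.

Fabila-Monroy and Wood \cite{fab-woo} determined the graphs with no such minor. We need the following part of their main theorem. If $G$ has no $K_4$ minor rooted at $T$ then $G$ is a spanning subgraph of a graph $P^+$ of the following form. There is a planar graph $P$ with $T\subseteq V(P)$, and $P^+$ is obtained by adding, for each triangle of $P$, a possibly empty clique of new vertices joined to the three vertices of that triangle. Moreover, either
\begin{enumerate}[(a)]
\item $P$ has a face bounded by a 4-cycle with vertex set $T$ (their class $\mathcal D$), or
\item two vertices of $T$ have degree 2 in $P$ and have the same neighbours (their other five classes).
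\end{enumerate}

\begin{lemma}\label{l:tetra}
If $|T|=4$ and $K(T)\subseteq \cl(G)$ then $G$ has a $K_4$ minor rooted at $T$.
\end{lemma}

\begin{proof}
Suppose not, and let $P$ be as above. There are vertices $a,c\in T$ such that $ac\notin P$ and $P+ac$ is planar. Indeed, in case (a) at most one diagonal of the 4-cycle is an edge of $P$, and the other can be drawn in the face. In case (b) the two vertices can be drawn side by side.

Since $P+ac$ is independent, $P$ has an infinitesimal flex under which the distance $ac$ is not stationary. On each triangle this flex agrees with a rigid motion, and we use that motion to extend it to the attached clique. The result is a flex of $P^+$, and hence of $G$, which shows that $ac\notin\cl(G)$. This is a contradiction.
\end{proof}

\section{Reducts and irreducible circuits}\label{s:irreducibles}

\subsection{A peripheral cluster}
Let $\X$ be a family of vertex sets, each of size at least 5. It is \emph{2-thin} if any two members share at most 2 vertices. It is \emph{4-shellable} if it can be ordered so that each member shares at most 4 vertices with the union of its predecessors. Let $K(\X)=\bigcup_{X\in\X}K(X)$, let $d(h)$ be the number of members containing a pair $h$, and put
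\[
\val(\X)=\sum_{X\in\X}(3|X|-6)-\sum_{h\in K(\X)}(d(h)-1).
\]
The following formula is proved in \cite[Section 6]{cjt2} for the $C_2^1$-cofactor matroid. By \cite{cjt1} and \cite{graver} this matroid is equal to the generic 3-dimensional rigidity matroid.

\begin{thm}[\cite{cjt1}, \cite{cjt2}, \cite{graver}]\label{t:rank}
For every $G\subseteq K(V)$,
\[
r(G)=\min_{\X}\big(|G\setminus K(\X)|+\val(\X)\big),
\]
where $\X$ ranges over the 2-thin, 4-shellable families of subsets of $V$ of size at least 5.
\end{thm}

\begin{lemma}\label{l:leaf}
Let $C$ be a flexible circuit with vertex set $V$ and closure $F$. There are disjoint sets $I\neq\emptyset$ and $T$, with $|T|=4$, whose union $Z$ is a proper subset of $V$, such that $K(Z)\subseteq F$ and no pair in $F$ joins $I$ to $V\setminus Z$.
\end{lemma}

\begin{proof}
Let $\X$ attain the minimum for $F$. If there were an edge $e\in F\setminus K(\X)$ then the formula would give $r(F-e)<r(F)$. This is impossible, since $F-e$ contains $C-e$, which has the same rank as $F$. Thus $F\subseteq K(\X)$ and $r(K(\X))\leq\val(\X)=r(F)$. As $F$ is closed, $F=K(\X)$.

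Let $Z$ be the last member in a shelling of $\X$. Let $T$ be a 4-element subset of $Z$ containing every vertex that $Z$ shares with other members, and let $I=Z\setminus T$. Since $C$ is flexible, $Z\neq V$.
\end{proof}

For the rest of this section fix $C, F, I, T, Z$ as in the lemma. Let $J$ be the set of edges of $C$ with an end in $I$, so that $J\subseteq K(Z)$, and let $L=C\setminus J$.

\begin{lemma}\label{l:properties}
(i) No rigid subgraph of $F$ contains both $Z$ and a vertex outside $Z$. In particular no vertex outside $Z$ is joined in $F$ to three vertices of $Z$.

(ii) The graph $J\cup K(T)$ on the vertex set $Z$ is rigid.

(iii) $r(L\cup K(T))\leq |C|-1-3|I|$.
\end{lemma}

\begin{proof}
(i) All pairs of vertices of a rigid subgraph of $F$ belong to $F$, so such a subgraph would give a pair in $F$ joining $I$ to $V\setminus Z$. For the second assertion apply a 0-extension to $K(Z)$.

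(ii) An infinitesimal flex of $J\cup K(T)$ agrees on $T$ with a rigid motion. Extending it to $V\setminus Z$ by this motion gives a flex of $C$. Since $K(Z)\subseteq\cl(C)$, the flex is a rigid motion on $Z$.

(iii) Starting from $L\cup K(T)\subseteq F$, join each vertex of $I$ to three vertices of $T$. This raises the rank by $3|I|$ and the result lies in $F$, which has rank $|C|-1$.
\end{proof}

\subsection{The reduction move}

\begin{definition}\label{d:reduct}
A set $H\subseteq K(T)$ is \emph{spare} if the graph $(J\cup K(T))\setminus H$ on $Z$ is rigid. A \emph{reduct} of $C$ is a circuit contained in $L\cup H$ for some spare set $H$.
\end{definition}

A reduct has no vertex in $I$, and so has fewer vertices than $C$. The next lemma shows that any spare set of pairs can be created by contracting edges of $J$.

\begin{lemma}\label{l:reduct}
Every reduct of $C$ is a minor of $C$. Moreover, if $C$ becomes planar on deleting at most $t$ edges then so does every reduct.
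\end{lemma}

\begin{proof}
Let $H$ be spare, let $D\subseteq C$, and let $G_1$ be obtained from the rigid graph $(J\cup K(T))\setminus H$ by deleting the edges in $D\cap J$. Then $r(G_1)\geq r(K(Z))-|D\cap J|$. So there is a set $H_1\subseteq H$ with $|H_1|\leq|D\cap J|$ and $K(T)\subseteq\cl(G_1\cup H_1)$. By Lemma \ref{l:tetra} the graph $G_1\cup H_1$ has a $K_4$ minor rooted at $T$.

Each branch set contains just one vertex of $T$, and so is connected by edges of $J\setminus D$. If $ab\in H\setminus H_1$ then $ab$ is not an edge of $G_1\cup H_1$, and so the branch sets of $a$ and $b$ are joined by an edge of $J\setminus D$. Contracting the branch sets shows that
\[
(L\setminus D)\cup(H\setminus H_1)\quad\text{is a minor of}\quad C\setminus D.
\]
Taking $D=\emptyset$ gives the first assertion. If $C\setminus D$ is planar then $L\cup H$ becomes planar on deleting $(D\cap L)\cup H_1$, and this set has at most $|D|$ elements.
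\end{proof}

\subsection{The irreducibles}
Call $C$ \emph{irreducible} if each of its reducts has type 1 or type 2. We first show that such a reduct is attached to $Z$ along a single pair.

\begin{lemma}\label{l:attachment}
Let $R$ be a reduct of type 1 or 2. Then $V(R)\cap Z$ is a pair $h\in R\setminus C$, and $R-h\subseteq L$.
\end{lemma}

\begin{proof}
We have $R\subseteq L\cup K(T)\subseteq F$. Since $R$ is not a subgraph of $C$ it contains a pair $h\in K(T)\setminus C$. It is enough to show that $V(R)\cap Z=h$.

Let $A$ be any rigid circuit with $K(V(A))\subseteq F$ and $V(A)\cap I=\emptyset$. It has at least 5 vertices, and so has a vertex outside $Z$. By Lemma \ref{l:properties}(i), $|V(A)\cap Z|\leq 2$. If $R$ has type 1 then we may take $A=R$ and the proof is complete.

Otherwise $R=A\oplus_{h^*}B$ with $A, B$ rigid circuits, $h\in A$ and $h\neq h^*$. The graphs $A-h^*$ and $B-h^*$ are rigid subgraphs of $F$, so $K(V(A))$ and $K(V(B))$ lie in $F$. Thus $V(A)\cap Z=h$, and so $h^*$ has a vertex $x\notin Z$. This vertex is joined in $F$ to both vertices of $h$ and to all other vertices of $B$. By Lemma \ref{l:properties}(i), $B$ has no vertex in $Z\setminus h$.
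\end{proof}

\begin{prop}\label{p:key}
An irreducible flexible circuit $C$ is a 2-sum of two circuits or contains a subdivision of a triple sum.
\end{prop}

\begin{proof}
Let $H_0=K(T)\cap\cl(L)$. Note that $H_0$ contains each edge of $C$ which lies in $K(T)$.

\emph{Step 1.} We claim that $J\cup H_0$ is dependent. If not then, by Lemma \ref{l:properties}(ii), it extends to a minimally rigid graph $(J\cup K(T))\setminus H$ on $Z$, where $H\subseteq K(T)\setminus H_0$. The set $H$ is spare and is disjoint from $L$. Counting edges gives $|J|+6-|H|=3(|I|+4)-6$, and so
\[
|L\cup H|=|C|-|J|+|H|=|C|-3|I|.
\]
By Lemma \ref{l:properties}(iii), $L\cup H$ is dependent, and so it contains a reduct $R$. By Lemma \ref{l:attachment} we have $R-h\subseteq L$ for some $h\in H$. But then $h\in\cl(L)$, contrary to $H\cap H_0=\emptyset$.

\emph{Step 2.} Let $C_0\subseteq J\cup H_0$ be a circuit. Since $V(C_0)\subseteq Z\neq V(C)$, it is not a subgraph of $C$. Thus $N=C_0\setminus C$ is a nonempty subset of $H_0\setminus L$.

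Let $h\in N$. Then $\{h\}$ is spare, because $h$ lies in a circuit of the rigid graph $J\cup K(T)$. Also $h\in\cl(L)\setminus L$, so there is a circuit $R_h$ with $h\in R_h\subseteq L+h$. This circuit is a reduct, and Lemma \ref{l:attachment} gives
\[
V(R_h)\cap Z=h.
\]
If $R_h$ has type 1 put $A_h=R_h$. If it has type 2 write $R_h=A_h\oplus_{h^*}B_h$, with $A_h, B_h$ rigid circuits and $h\in A_h$. As before, $K(V(A_h))$ and $K(V(B_h))$ lie in $F$. For distinct $h,k\in N$ we have
\begin{equation}\label{e:disjoint}
V(A_h)\cap V(A_k)\subseteq Z,
\end{equation}
since a common vertex outside $Z$ would be joined in $F$ to the three or four vertices of $h\cup k$.

\emph{Case 1.} Suppose that every $R_h$ has type 1. By \eqref{e:disjoint} we may form the 2-sum of $C_0$ with each $R_h$, $h\in N$, in turn. The result is a circuit contained in $C$, and so is equal to $C$. Thus $C$ is a 2-sum of two circuits.

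\emph{Case 2.} Suppose that $R_h$ has type 2 for some $h\in N$. Then $Q=C_0\oplus_hR_h$ is a triple sum, and its edges lie in $C$ except for those in $N\setminus\{h\}$. For each $k\in N\setminus\{h\}$ we shall find a path in $C$ which joins the ends of $k$ and has its interior in $V(A_k)\setminus(Z\cup V(R_h))$. By \eqref{e:disjoint} these paths are internally disjoint, and so they complete a subdivision of $Q$ in $C$.

Let $W=(V(A_k)\cap V(R_h))\setminus Z$. By \eqref{e:disjoint}, $W\subseteq V(B_h)\setminus V(A_h)$. We claim that $|W|\leq 1$. Suppose that $w,w'\in W$ are distinct. Write $h=ab$ with $a\notin k$, and let $x$ be a vertex of $h^*$ outside $Z$. Since $x\in V(A_h)$ it is distinct from $w$ and $w'$. Starting from $K(Z)$ make the following moves.
\begin{enumerate}[(i)]
\item Add $w$, joined to $a$ and to both ends of $k$.
\item Add $w'$, joined to $w$ and to both ends of $k$.
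\item Delete $aw$ and add $x$, joined to $a, b, w, w'$.
\end{enumerate}
These are two 0-extensions and a 1-extension, so the resulting graph is rigid. Each of its edges lies within one of the sets $Z$, $V(A_k)$, $V(A_h)$, $V(B_h)$, and so belongs to $F$. This contradicts Lemma \ref{l:properties}(i), and the claim follows.

The graph $A_k-k$ is rigid and hence 3-connected. It therefore remains connected when we delete $W$ and, if $R_k$ has type 2, the edge $k^*$. The remaining graph is a subgraph of $R_k-k\subseteq C$, and it meets $Z$ exactly in the ends of $k$. A path joining these ends has the required properties.
\end{proof}

\section{Excluded minors and 3-rigidity}\label{s:main}

We can now prove the circuit form of Theorem \ref{t:A}.

\begin{thm}\label{t:circuits}
Every flexible circuit has the double banana as a minor. Consequently a graph with no double banana minor is independent if and only if it is $(3,6)$-sparse.
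\end{thm}

\begin{proof}
Let $C$ be a flexible circuit with no double banana minor and with as few vertices as possible. By Lemma \ref{l:reduct} its reducts are minors with fewer vertices, and so they are all rigid. Thus $C$ is irreducible. By Proposition \ref{p:key} some minor of $C$ is a 2-sum of two circuits, and Corollary \ref{c:twosum} gives a contradiction. The second assertion follows because any circuit in a $(3,6)$-sparse graph is flexible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A} and Corollary \ref{c:classes}]
A graph with at least 3 vertices is minimally rigid if and only if it is independent and has $3|V|-6$ edges. So Theorem \ref{t:A} follows from Theorem \ref{t:circuits}. The corollary follows since the double banana is $(3,6)$-tight and flexible.
\end{proof}

There is a similar description of the classes in which hinged pairs are the only further obstruction. Let $\G$ be either a minor-closed class, or the class of graphs which become planar on deleting at most $t$ edges, for some fixed $t$. In both cases, if a member of $\G$ contains a subdivision of a graph then that graph is in $\G$. Also, by Lemma \ref{l:reduct}, $\G$ contains the reducts of its flexible circuits.

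\begin{thm}\label{t:second}
For such a class $\G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\G$ contains no triple sum.
\item Every circuit in $\G$ has type 1 or type 2.
\item A graph in $\G$ is independent if and only if it is $(3,6)$-sparse and contains no hinged pair.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) and let $C\in\G$ be a circuit of neither type, with as few vertices as possible. Then $C$ is flexible and irreducible. By Proposition \ref{p:key} and (i), $C=C_1\oplus_eC_2$ for some circuits $C_1, C_2$. Since $C_1-e$ and $C_2-e$ are connected, $C$ contains a subdivision of each $C_i$. So each $C_i$ lies in $\G$ and has type 1 or 2. If both have type 1 then $C$ has type 2, and otherwise $C$ is a triple sum. This contradiction proves (ii).

The union of a hinged pair has freedom number 6 and a 2-vertex cut, and so is dependent. Thus an independent graph is $(3,6)$-sparse and has no hinged pair. Assume (ii) and let $G\in\G$ be $(3,6)$-sparse and dependent. Then $G$ contains a flexible circuit, which has the form $A\oplus_eB$ with $A, B$ rigid circuits. The graphs $A-e$ and $B-e$ are $(3,6)$-tight, and $e\notin G$ since $A$ is not $(3,6)$-sparse. They form a hinged pair, and (iii) follows.

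Finally, a triple sum is dependent and $(3,6)$-sparse. The union of a hinged pair in it would be dependent, and so would be the whole circuit. This is impossible as its freedom number is at least 7. Thus (iii) implies (i).
\end{proof}

Let $\eg(G)$ denote the least Euler genus of a surface in which $G$ embeds. The projective plane has Euler genus 1, and the torus and Klein bottle have Euler genus 2. We use Richter's formula \cite{ric}, which states that if $G_1\oplus_eG_2$ is 2-connected then
\begin{equation}\label{e:richter}
\eg(G_1\oplus_eG_2)=\min\{\eg(G_1)+\eg(G_2),\ \eg(G_1-e)+\eg(G_2-e)+2\}.
\end{equation}

\begin{lemma}\label{l:genus}
A 2-sum of two circuits has Euler genus at least 2. A triple sum has Euler genus at least 3, and remains nonplanar when any two edges are deleted.
\end{lemma}

\begin{proof}
Circuits are nonplanar, so the first assertion follows from \eqref{e:richter}. Let $Q=C_1\oplus_eC'$, where $C'=C_2\oplus_{e'}C_3$ and, without loss of generality, $e\in C_2$. Since $C_2-e-e'$ is connected, $C'-e$ contains a subdivision of $C_3$ and is nonplanar. Thus \eqref{e:richter} gives
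\[
\eg(Q)\geq\min\{1+2,\ 0+1+2\}=3.
\]

Let $D\subseteq Q$ with $|D|\leq 2$. One of the edge sets $C_1-e$, $C_2-e-e'$, $C_3-e'$ is disjoint from $D$. Recall that circuits are 4-edge-connected. In the first case $(C'-e)\setminus D$ is connected, and so $Q\setminus D$ contains a subdivision of $C_1$. The third case is symmetric, since $Q=(C_1\oplus_eC_2)\oplus_{e'}C_3$. In the second case $(C_1-e)\setminus D$ and $(C_3-e')\setminus D$ are connected, and so $Q\setminus D$ contains a subdivision of $C_2$. In each case $Q\setminus D$ is nonplanar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Lemma \ref{l:genus}, condition (i) of Theorem \ref{t:second} holds for the graphs of Euler genus at most 2, and for the graphs which become planar on deleting at most two edges. Now apply (iii) to a graph with $3|V|-6$ edges.
\end{proof}

Condition (ii) gives the following corollary. For planar graphs with two added edges it proves both parts of Conjecture 3.4 of \cite{dew}.

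\begin{cor}\label{c:surfaces}
Let $C$ be a flexible circuit which embeds in the torus or the Klein bottle, or which is obtained from a planar graph by adding two edges. Then $C$ is a 2-sum of two rigid circuits, and in particular is $(3,6)$-tight.
\end{cor}

\begin{rem}
By \eqref{e:richter} a triple sum of three copies of $K_5$ has Euler genus 3. So the independence criterion of Theorem \ref{t:second}(iii) holds for the graphs embeddable in a closed surface if and only if the surface has Euler genus at most 2. We have not determined the additional obstructions that arise for surfaces of higher genus.
\end{rem}

\end{document}
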